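\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{dt}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem*{thA}{Theorem \ref{Ext}}
\newtheorem*{thB}{Theorem \ref{Toric}}
\newtheorem*{thC}{Theorem \ref{Sphere}}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\R{{\mathbb R}}
\def\kg{{\mathfrak k}}\def\tg{{\mathfrak t}}\def\m{{\mathbf m}}
\def\cT{{\mathcal T}}\def\cE{{\mathcal E}}\def\cM{{\mathcal M}}
\def\vol{\mathrm{vol}}\def\Vol{\mathrm{Vol}}\def\Scal{\mathrm{Scal}}
\def\Ric{\mathrm{Ric}}\def\ad{\mathrm{ad}}\def\Pic{\mathrm{Pic}}
\def\Hol{\mathrm{Hol}}\def\db{\bar\partial}

\begin{document}

\title[K\"ahler classes across bubbling]{K\"ahler classes across bubbling and volumes of vortex--antivortex moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

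\begin{abstract}
We show that the fibre integral formula for the $L^2$ K\"ahler form on a vortex moduli space extends across the bubbling locus, as an identity of currents with continuous potentials. We deduce the volumes of the vortex moduli spaces with compact toric target on any closed Riemann surface, and we prove the formulae conjectured by Rom\~ao and Speight for the volume and the total scalar curvature of the moduli spaces of vortices and antivortices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega_X)$ be a compact connected K\"ahler manifold of dimension $n$ and volume $V$. Let $K$ be a compact connected Lie group, with an invariant inner product on its Lie algebra $\kg$, acting by holomorphic isometries on a K\"ahler manifold $(F,\omega_F)$ with moment map $\mu:F\to\kg$. A \emph{vortex} consists of a connection $A$ on a principal $K$-bundle over $X$ and a section $\phi$ of the associated $F$-bundle such that
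\begin{equation}\label{vortex}
\Omega_A^{0,2}=0,\qquad \db_A\phi=0,\qquad \m(A,\phi):=\Lambda\Omega_A+\mu(\phi)=0,
\end{equation}
where $\Omega_A$ is the curvature. The quantity $\|\dot A\|^2_{L^2}+\|\dot\phi\|^2_{L^2}$, evaluated on variations orthogonal to the gauge orbits, defines a K\"ahler metric on the moduli space of irreducible vortices. Its volume governs the partition function of a gas of vortices.

For linear targets the moduli space is often compact, and the volume depends only on the K\"ahler class. Such classes and volumes were found by Manton and Nasir \cite{MN}, Perutz \cite{Pe} and Baptista \cite{Ba2}. Building on \cite{LT}, Okonek and Teleman \cite{OT} gave a universal explanation. The K\"ahler form is the integral over $X$ of two closed forms attached to the universal vortex: a characteristic form, and a representative of the pull-back of the equivariant class $[\omega_F-\mu]$.

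For compact targets, holomorphic spheres can bubble off. The moduli space is then not compact, and the K\"ahler class alone no longer determines the volume. The basic example is the gauged $\P^1$ model. Here $X=\Sigma$ is a Riemann surface of genus $g$, the circle rotates the unit sphere $F=S^2$, and $\mu=\tau-\kappa$, where $\kappa$ is the height function and $\tau\in\R$. Suppose that
\begin{equation}\label{Jpm}
J_\pm:=2\pi(1\mp\tau)V\mp4\pi^2(k_+-k_-)>0 .
\end{equation}
The moduli space of $k_+$ vortices and $k_-$ antivortices is then
$$\cM_{k_+,k_-}=\big(\Sigma^{(k_+)}\times\Sigma^{(k_-)}\big)\setminus D,$$
where $D$ is the hypersurface of pairs of divisors with a common point. Rom\~ao and Speight \cite[\S6]{RS} conjectured formulae for its volume and its total scalar curvature: these should be the limits of the corresponding invariants of a family of linear models. To our knowledge, the following was known about this and related questions.
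\begin{enumerate}
\item The volume formula holds for $k_+=k_-=1$ on round spheres and flat tori, and the metric on $\cM_{1,1}$ is incomplete \cite{RS}, \cite{Ga}.
\item Ohta and Sakai \cite{OS} obtained volume formulae for projective targets by path integral localization and a strong coupling limit.
\item For trivial $K$, Baptista \cite{Ba2}, \cite{Ba3} conjectured analogous formulae for spaces of holomorphic maps $X\to\P^m$. They were established for degree one maps from $S^2$ by Speight \cite{Sp}, and for Riemann surfaces by Liu \cite{Li}.
\end{enumerate}

Our first aim is to show that the formula of Okonek and Teleman survives bubbling. We consider holomorphic families $(\A,\Phi)$ of pairs over a complex manifold $S$ in which $\Phi$ may have base points, and we write $S^\circ\subset S$ for the set of parameters without base points. Such a family is \emph{stable} if each member, with its base points ignored, is complex gauge equivalent to an irreducible vortex (Definition \ref{fam}). Let $p:S\times X\to S$ be the projection.

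\begin{thA}
Let $F$ be compact. For any stable family, the $L^2$ form on $S^\circ$ extends to a closed positive current $\omega$ on $S$ with continuous local potentials, and
\begin{equation}\label{class}
[\omega]=p_*\Big(-\tfrac12[\langle\Omega_\A\wedge\Omega_\A\rangle]\cup\frac{[\omega_X]^{n-1}}{(n-1)!}+\Phi^*[\omega_F-\mu]\cup[\vol_X]\Big).
\end{equation}
If $S$ is compact of dimension $N$, then $\int_{S^\circ}\omega^N=\int_S[\omega]^N$.
\end{thA}

Our second aim is to compute. For this one needs compact stable families, which we construct for spaces of maps to $\P^m$ and for toric targets. The first case gives Baptista's volume formula in every dimension (Corollary \ref{Maps}).

For the second case, let $F$ be a compact toric manifold with any invariant K\"ahler metric, and let $K$ be its torus. Write the moment polytope as
$$\Pi=\{y\in\kg\mid \langle y,\nu_j\rangle\le c_j,\ 1\le j\le d\},$$
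where $\nu_j$ generates a circle action of period $2\pi$. Let $\cM_k$ be the moduli space of vortices on $\Sigma$ whose degrees along the toric divisors are $k_1,\dots,k_d\ge0$. Put
\begin{equation}\label{JB}
B_{ij}:=4\pi^2\langle\nu_i,\nu_j\rangle,\qquad J_j:=2\pi Vc_j-\sum_iB_{ij}k_i .
\end{equation}
We write $[x^k]$ for the coefficient of $x_1^{k_1}\cdots x_d^{k_d}$ in a power series.

\begin{thB}
If $J_j>0$ for all $j$, then
\begin{equation}\label{voltoric}
\Vol(\cM_k)=[x^k]\ e^{\sum_jJ_jx_j}\,\det\big(\delta_{ij}+B_{ij}x_j\big)^g .
\end{equation}
\end{thB}

The scalar curvature involves four derivatives of the potential, so continuity of the potential says nothing about it. For the round target $S^2$ we control it by a separate estimate: the holomorphic sectional curvature is bounded below by a function with a logarithmic pole along $D$. This gives both conjectured formulae.

\begin{thC}
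Let $\Sigma$ carry any K\"ahler metric, assume (\ref{Jpm}), and put $R:=1+4\pi^2(x+y)$. The metric completion of $\cM_{k_+,k_-}$ is homeomorphic to $\Sigma^{(k_+)}\times\Sigma^{(k_-)}$, and
\begin{equation}\label{volS2}
\Vol(\cM_{k_+,k_-})=[x^{k_+}y^{k_-}]\ e^{J_+x+J_-y}R^g .
\end{equation}
The Riemannian scalar curvature is absolutely integrable, and its integral is
\begin{multline}\label{scalS2}
4\pi\,[x^{k_+}y^{k_-}]\ e^{J_+x+J_-y}\Big\{\big((k_++1-g)x+(k_-+1-g)y\big)R^g\\
-g\,(x+y+8\pi^2xy)R^{g-1}\Big\}.
\end{multline}
\end{thC}

We work directly with the non-linear model. The convergence of the metrics of the linear models, which motivated the conjecture, is neither used nor proved.

Besides the fibre integral formula of \cite{OT}, we borrow the following ideas. Part of our potential is the functional of Donaldson \cite{Do} and Mundet i Riera \cite{Mu}. The principle that fibre integrals over degenerating families have continuous potentials goes back to Varouchas \cite{Va}. Curvature formulae for linear vortex moduli spaces appear in \cite{BS}. Our curvature estimate follows Berndtsson's method \cite{Be} of combining the Gauss--Codazzi formula with $L^2$ estimates for $\db$; the new step is the control of the error terms during bubbling (Lemma \ref{key}).

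\section{General theory}

From now on $F$ is compact, so that the action extends to $K^\C$.

\subsection{The fibre integral of a family}

We denote complex structures by $I$ and put $d^c=i(\db-\partial)$. On functions, $d^cf=-df\circ I$ and $\Lambda dd^c=-\Delta$, where $\Delta=d^*d$. The vector field of $\zeta\in\kg$ is $\zeta^\#$. Our signs are $d\langle\mu,\zeta\rangle=\iota_{\zeta^\#}\omega_F$ and, in a local trivialization, $d_A\phi=d\phi+A^\#$. For a pair $(A,\phi)$ over any manifold put
\begin{equation}\label{eta}
\eta(A,\phi):=\omega_F(d_A\phi\,\cdot\,,d_A\phi\,\cdot)-\langle\mu(\phi),\Omega_A\rangle .
\end{equation}
Locally $\eta=\phi^*\omega_F-d\langle\mu(\phi),A\rangle$. This form is closed and represents $\phi^*[\omega_F-\mu]$, see \cite[\S2.3]{OT}.

A pair over a complex manifold is \emph{holomorphic} if it satisfies the first two equations in (\ref{vortex}). For a holomorphic pair $(\A,\Phi)$ on a $K$-bundle $\P\to S\times X$ we write $(A_s,\phi_s)$ for its restriction to $\{s\}\times X$, and we define a closed $(1,1)$-form on $S$ by
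$$\varpi(\A,\Phi):=p_*\Big(-\tfrac12\langle\Omega_\A\wedge\Omega_\A\rangle\wedge\frac{\omega_X^{n-1}}{(n-1)!}+\eta(\A,\Phi)\wedge\vol_X\Big).$$
We need the formula of \cite{OT} in the following form. Our metric is theirs divided by $(n-1)!$.

\begin{pr}\label{OT}
Suppose that every $(A_s,\phi_s)$ is a vortex. Then, for $v\in T_sS$, the pair $r(v):=(\iota_v\Omega_\A,d_\A\Phi(v))|_{\{s\}\times X}$ is the variation of the vortex in the direction $v$, taken orthogonal to the gauge orbit, and $\varpi(v,Iv)=\|r(v)\|_{L^2}^2$.
\end{pr}

\begin{proof}
If we identify the bundles along a path in $S$ by parallel transport, the derivative of $(A_s,\phi_s)$ is $r(v)=(\dot A,\dot\phi)$. By holomorphy $r(Iv)=(-\dot A\circ I,I\dot\phi)$. The linearization of $\m=0$, applied to $r(Iv)$, says that $r(v)$ is orthogonal to all $(-d_A\zeta,\zeta^\#)$.

In $\varpi(v,Iv)$, the terms containing $\Omega_\A(v,Iv)$ add up to $-\int_X\langle\Omega_\A(v,Iv),\m\rangle=0$. The remaining terms are $\|\dot A\|^2$ and $\|\dot\phi\|^2$.
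\end{proof}

In this situation we call $\varpi$ the \emph{$L^2$ form} of the family.

A section $u$ of the adjoint bundle defines complex gauge transformations $e^{itu}$, which preserve holomorphic pairs. Their infinitesimal action is $\dot A=-d_A^cu$, $\dot\phi=Iu^\#$. Over $X$ the corresponding variation of $\m$ is $L_{A,\phi}u$, where
\begin{equation}\label{lin}
\langle L_{A,\phi}u,\zeta\rangle_{L^2}=\langle d_Au,d_A\zeta\rangle_{L^2}+\langle u^\#(\phi),\zeta^\#(\phi)\rangle_{L^2}.
\end{equation}
The pair is \emph{irreducible} if $\ker L_{A,\phi}=0$. We abbreviate $\m(s,u):=\m(e^{iu}(A_s,\phi_s))$.

\begin{lm}\label{trans}
For a smooth section $u$ of $\ad\,\P$ one has $\varpi(e^{iu}(\A,\Phi))=\varpi(\A,\Phi)+dd^c\Psi_1$, where
$$\Psi_1(s):=\int_0^1\!\!\int_X\langle\m(s,tu_s),u_s\rangle\,\vol_X\,dt .$$
\end{lm}

\begin{proof}
We differentiate along $e^{itu}(\A,\Phi)$. The local expression for $\eta$ gives
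$$\dot\eta=d\big(\omega_F(\dot\Phi,d_\A\Phi)-\langle\mu(\Phi),\dot\A\rangle\big).$$
Since $d_\A\Phi$ is complex linear, $\omega_F(Iu^\#,d_\A\Phi)=\langle d_\A^c(\mu(\Phi)),u\rangle$. Hence $\dot\eta=dd^c\langle\mu(\Phi),u\rangle$. As $\Omega_\A$ has type $(1,1)$, the Bianchi identity gives $d^c_\A\Omega_\A=0$. Therefore the derivative of $-\frac12\langle\Omega_\A\wedge\Omega_\A\rangle$ is $-d\langle\dot\A\wedge\Omega_\A\rangle=dd^c\langle u,\Omega_\A\rangle$. Now integrate over $X$ and over $t$.
\end{proof}

\subsection{Families with base points}

Fix $q>2n$, so that $W^{2,q}(X)\subset C^1(X)$.

\begin{dt}\label{fam}
A family with base points over a connected complex manifold $S$ consists of
\begin{enumerate}
\item a $K$-bundle $\P\to S\times X$ with a smooth connection $\A$ whose curvature has type $(1,1)$;
\item a closed analytic subset $Z\subset S\times X$ which contains no slice $\{s\}\times X$, and for which $S^\circ:=S\setminus p(Z)$ is not empty;
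\item an $\A$-holomorphic section $\Phi$ of $\P\times_KF$ over the complement of $Z$.
\end{enumerate}
The family is stable if for every $s\in S$ there is $u_s\in W^{2,q}$ such that $\m(s,u_s)=0$ almost everywhere and $e^{iu_s}(A_s,\phi_s)$ is irreducible.
\end{dt}

By Remmert's theorem $p(Z)$ is a proper analytic subset of $S$, so $Z$ has codimension at least two. Thus $\Phi^*[\omega_F-\mu]$ extends uniquely to a class in $H^2(S\times X,\R)$, which we denote by the same symbol.

\begin{pr}\label{cont}
In a stable family, $u_s$ is the only $W^{2,q}$ solution of $\m(s,u)=0$. It depends continuously on $s\in S$ in the $W^{2,q}$ norm, and it is smooth on $S^\circ\times X$.
\end{pr}

\begin{proof}
Put $(A,\phi)=e^{iu_s}(A_s,\phi_s)$. If $u'$ is another solution, write $e^{iu'}e^{-iu_s}=ke^{iw}$ with $k$ unitary. The function $t\mapsto\langle\m(e^{itw}(A,\phi)),w\rangle_{L^2}$ vanishes at $0$ and $1$, and it is non-decreasing by (\ref{lin}). Its derivative $\langle L_{A,\phi}w,w\rangle$ at $0$ therefore vanishes. So $w=0$, and $u'=u_s$ by uniqueness of the polar decomposition.

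Near a point $s_0$, identify the bundles $\P|_{\{s\}\times X}$ smoothly with a fixed one. As $s\to s_0$ we have $A_s\to A_{s_0}$ smoothly and $\phi_s\to\phi_{s_0}$ almost everywhere. Since $F$ is compact, $\mu(e^{iu}y)$ and its derivatives in $u$ are bounded for bounded $u$, uniformly in $y\in F$. By dominated convergence, the map $\m(s,\cdot):W^{2,q}\to L^q$ and its differential are jointly continuous in $(s,u)$.

We have $\frac{d}{dt}\big|_0e^{i(u+tw)}e^{-iu}=w'+i\Gamma w$, where $w'$ is $\kg$-valued and $\Gamma=\sinh(\ad\,iu)/\ad\,iu$ is pointwise invertible. At a zero of $\m$ the term $w'$ does not contribute, so the differential at $u_s$ is $L_{A,\phi}\circ\Gamma$. The operator $L_{A,\phi}:W^{2,q}\to L^q$ is an injective compact perturbation of a smooth Laplacian, hence invertible. The implicit function theorem gives a continuous local family of solutions, which is $(u_s)$ by uniqueness.

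Over $S^\circ$ all data are smooth. Elliptic regularity and the implicit function theorem in higher Sobolev spaces give the last assertion.
\end{proof}

The \emph{$L^2$ form} of a stable family is the semipositive form $\varpi(e^{iu}(\A,\Phi))$ on $S^\circ$.

\subsection{Extension of the K\"ahler form}

We use the following facts of Bedford--Taylor theory (\cite{BT}, \cite[III.3]{De}). Let $\omega$ be a closed positive $(1,1)$-current with continuous local potentials on a manifold of dimension $N$.
\begin{itemize}
\item[(a)] The powers $\omega^j$ are closed positive currents in the classes $[\omega]^j$. They put no mass on proper analytic subsets.
\item[(b)] Plurisubharmonic functions are locally integrable with respect to $\omega^N$.
\item[(c)] For closed positive currents $T$, the product $\omega^j\wedge T$ is jointly continuous under weak convergence of $T$ and locally uniform convergence of the potentials.
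\end{itemize}

\begin{thm}\label{Ext}
The $L^2$ form of a stable family extends to a closed positive current $\omega$ on $S$ with continuous local potentials, whose class is (\ref{class}). If $S$ is compact of dimension $N$, then $\int_{S^\circ}\omega^j\wedge\beta=\int_S[\omega]^j\cup[\beta]$ for every smooth closed form $\beta$ of degree $2N-2j$, and the integral converges absolutely.
\end{thm}

\begin{proof}
Consider $\eta=\eta(\A,\Phi)$ on the complement of $Z$. The first term in (\ref{eta}) is a semipositive $(1,1)$-form. The second is locally bounded on $S\times X$, because $\mu$ is bounded. So locally $\eta$ becomes positive after adding a K\"ahler form. A closed positive $(1,1)$-current extends, as a closed positive current, across an analytic set of codimension at least two \cite{Ha}. Patching local potentials, we can therefore write
$$\eta=\eta_0+dd^c\varphi,$$
where $\eta_0$ is a smooth closed form on $S\times X$, and $\varphi$ is quasi-plurisubharmonic on $S\times X$ and smooth outside $Z$. In particular $[\eta_0]=\Phi^*[\omega_F-\mu]$.

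We claim that $\Psi_2(s):=\int_X\varphi(s,\cdot)\,\vol_X$ is continuous on $S$. Let $s_i\to s$. The functions $\varphi(s_i,\cdot)$ are $C\omega_X$-plurisubharmonic for a fixed $C$, and uniformly bounded above. They converge pointwise to the finite function $\varphi(s,\cdot)$ outside a proper analytic subset of $X$. Such a sequence is relatively compact in $L^1(X)$, so it converges to $\varphi(s,\cdot)$ in $L^1$. This proves the claim.

Let $\varpi_0$ be the smooth form on $S$ obtained by replacing $\eta$ with $\eta_0$ in the definition of $\varpi(\A,\Phi)$. It represents the right hand side of (\ref{class}). By Lemma \ref{trans}, the $L^2$ form on $S^\circ$ equals
$$\varpi_0+dd^c(\Psi_1+\Psi_2).$$
The function $\Psi_1$ is continuous on all of $S$, by Proposition \ref{cont} and the continuity of $\m$ shown in its proof. A continuous function which is plurisubharmonic outside a proper analytic subset is plurisubharmonic. Hence the same expression defines the required positive current on $S$. The last assertion follows from (a).
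\end{proof}

\section{Applications}

\subsection{Volumes of spaces of holomorphic maps}

For trivial $K$ every family is stable. Give $\P^m$ a K\"ahler metric for which lines have area $a$. For $c\in H^2(X,\mathbb Z)$ let $\Hol_c$ be the space of holomorphic maps $\phi:X\to\P^m$ with $c_1(\phi^*\mathcal O(1))=c$.

\begin{co}\label{Maps}
Suppose that $\Hol_c\neq\emptyset$ and that $h^0$ is constant on $\Pic^c(X)$. Let $\mathcal W$ be the direct image on $\Pic^c(X)$ of the Poincar\'e bundle $\mathcal L$, normalized at a point of $X$. Then, with $N=\dim\Hol_c$,
$$\Vol(\Hol_c)=\frac{(aV)^N}{N!}\int_{\Pic^c(X)}c(\mathcal W)^{-m-1}.$$
\end{co}

\begin{proof}
By Grauert's theorem $\mathcal W$ is locally free and commutes with base change. Let $S$ be the bundle of lines in $\mathcal W^{\oplus(m+1)}$. The bundle $\mathcal L\otimes\mathcal O_S(1)$ on $S\times X$ has $m+1$ tautological sections. They define a family with base points for which $S^\circ=\Hol_c$. Formula (\ref{class}) gives $[\omega]=aVc_1(\mathcal O_S(1))$, and we push $[\omega]^N$ forward to $\Pic^c(X)$.
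\end{proof}

The integral is $1$ if $b_1(X)=0$. It is $(m+1)^g$ if $X$ is a curve and $\deg c>2g-2$, which recovers the result of \cite{Li}.

\subsection{Volumes of toric vortex moduli spaces}\label{toricsec}

Let $X=\Sigma$ and let $F$ be toric, as in the introduction. Let $F_j$ be the toric divisor on which $\langle\mu,\nu_j\rangle=c_j$. With our signs, $\nu_j$ rotates the normal bundle of $F_j$ with weight one. For a pair $(A,\phi)$ over any manifold one has
\begin{equation}\label{eqcl}
[\Omega_A]=-2\pi\sum_j\nu_j\,\phi^*[F_j],\qquad \phi^*[\omega_F-\mu]=2\pi\sum_jc_j\,\phi^*[F_j].
\end{equation}
Indeed, these come from identities in $H^2_K(F,\R)$, which can be checked at the fixed points. At a fixed point $y$, the $\nu_j$ with $y\in F_j$ form a basis of $\kg$. If $(\nu^j)$ is the dual basis, then $\mu(y)=\sum c_j\nu^j$, and $[F_j]$ restricts to $-\frac1{2\pi}[\langle\nu^j,\Omega_A\rangle]$. The other classes $[F_j]$ restrict to zero.

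\subsubsection{The compact family}

Put $b:=\frac{2\pi}V\sum k_j\nu_j$. Then $J_j=2\pi V(c_j-\langle b,\nu_j\rangle)$. We assume that all $J_j$ are positive, which means that $b$ is an interior point of $\Pi$.

Let $S:=\prod_j\Sigma^{(k_j)}$, of dimension $N=\sum k_j$. Let $\Delta_j\subset S\times\Sigma$ be the universal divisors and $\sigma_j$ the canonical sections of $\mathcal O(\Delta_j)$. Choose smooth Hermitian metrics on these line bundles. Through the homomorphism $\mathrm U(1)^d\to K$ given by the $\nu_j$, their Chern connections induce a $K$-bundle $\P$ with a connection $\A$.

In the homogeneous coordinates of $F$ \cite{Co}, put $\Phi:=[\sigma_1:\dots:\sigma_d]$. This section is defined outside the set $Z$ of points $z$ with $\bigcap_{j:\,z\in\Delta_j}F_j=\emptyset$, and $\Phi^*F_j=\Delta_j$. We obtain a family with base points.

The description of $\cM_k$ in the next statement is known (see \cite{Mu}, \cite{Ba1}, \cite{BR}). We include a proof because we need it at the points of $S\setminus S^\circ$ too.

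\begin{pr}
This family is stable, and it identifies $\cM_k$ with $S^\circ$.
\end{pr}

\begin{proof}
For $y\in F$ let $G(y,\cdot)$ be the convex function on $\kg$ which vanishes at $0$ and has gradient $u\mapsto\mu(e^{iu}y)$. It is Lipschitz, uniformly in $y$. If $y$ lies in the open orbit, the image of the gradient is the interior of $\Pi$ \cite{At}. Hence $G(y,tu)/t\to\max_\Pi\langle\cdot,u\rangle$ as $t\to\infty$.

For $s\in S$, the equation $\m(s,u)=0$ is the Euler--Lagrange equation of the convex functional
$$\mathcal F(u)=\int_\Sigma\Big(\tfrac12|du|^2+\langle\Lambda\Omega_{A_s},u\rangle+G(\phi_s,u)\Big)\vol_\Sigma .$$
Outside a finite set, $\phi_s$ takes values in the open orbit. For a constant $\bar u\ne0$ we therefore have
$$\mathcal F(t\bar u)/t\longrightarrow V\big(\max\nolimits_\Pi\langle\cdot,\bar u\rangle-\langle b,\bar u\rangle\big)>0 .$$
So $\mathcal F$ is proper and bounded below on the constants. If $u'$ has mean zero, then $\mathcal F(\bar u+u')\ge\mathcal F(\bar u)+\frac12\|du'\|^2-C\|u'\|_{L^1}$. Thus $\mathcal F$ is coercive on $W^{1,2}$ and has a minimizer. The minimizer has bounded Laplacian, so it lies in $W^{2,q}$. The resulting pair is irreducible because $K$ acts freely on the open orbit. This proves stability.

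Conversely, let $(A,\phi)$ be a vortex of degrees $k_j$. By (\ref{eqcl}) the mean value of $\mu(\phi)$ is $b$, so $\phi$ does not map into any $F_j$. Hence $\phi$ trivializes the holomorphic $K^\C$-bundle outside a finite set. The pair is determined up to isomorphism by the orders of this trivialization, that is, by the lattice-valued divisor $\sum\nu_j\,\phi^*F_j$. It is therefore isomorphic to $(A_s,\phi_s)$ for exactly one $s\in S^\circ$, namely $s=(\phi^*F_j)_j$. Proposition \ref{cont} completes the proof.
\end{proof}

\subsubsection{The K\"ahler class}

Choose a symplectic basis $(\alpha_a,\alpha_a')_{1\le a\le g}$ of $H^1(\Sigma,\mathbb Z)$, and write the K\"unneth decomposition as
$$[\Delta_j]=\gamma_j+\sum_a(e_{ja}\alpha_a+e'_{ja}\alpha'_a)+k_j[\mathrm{pt}],\qquad \theta_{ij}:=\sum_ae_{ia}e'_{ja}.$$
We need two results of Macdonald \cite{Ma} on $\Sigma^{(k_j)}$. First, a monomial of top degree in $\gamma_j,e_{ja},e'_{ja}$ integrates to zero unless it is, up to sign, of the form $\gamma_j^{k_j-|E|}\prod_{a\in E}e_{ja}e'_{ja}$, and each of these integrates to $1$. Second,
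\begin{equation}\label{c1}
c_1(\Sigma^{(k_j)})=(k_j+1-g)\gamma_j-\theta_{jj}.
\end{equation}

\begin{thm}\label{Toric}
The class of the extended K\"ahler form is
\begin{equation}\label{toricclass}
[\omega]=\sum_jJ_j\gamma_j+\sum_{i,j}B_{ij}\theta_{ij},
\end{equation}
and the volume of $\cM_k$ is given by (\ref{voltoric}).
\end{thm}

\begin{proof}
One has $p_*([\Delta_i][\Delta_j])=k_i\gamma_j+k_j\gamma_i-\theta_{ij}-\theta_{ji}$. By (\ref{class}) and (\ref{eqcl}),
$$[\omega]=-\tfrac12\sum_{i,j} B_{ij}\,p_*([\Delta_i][\Delta_j])+2\pi V\sum_j c_j\gamma_j,$$
which is (\ref{toricclass}). By Theorem \ref{Ext} the volume is $\int_Se^{[\omega]}$.

Fix $a$. By Macdonald's first result, the part of $\exp(\sum_{i,j}B_{ij}e_{ia}e'_{ja})$ which can contribute to the integral is
$$\sum_{H\subset\{1,\dots,d\}}\det(B_{ij})_{i,j\in H}\prod_{j\in H}e_{ja}e'_{ja},$$
and in it we may replace $e_{ja}e'_{ja}$ by $\gamma_j$. This gives one factor $\det(\delta_{ij}+B_{ij}\gamma_j)$ for each $a$. Integrating a polynomial in the $\gamma_j$ extracts the coefficient of $\gamma^k$.
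\end{proof}

\begin{re}\label{limit}
The computation of $\int_Se^{[\omega]}$ is valid for arbitrary real $J_j$ and $B_{ij}$.
\end{re}

\subsection{Vortices and antivortices}

We now take $F=S^2\subset\R^3$ and $\mu=\tau-\kappa$, with $F_+$ the north pole. Then $\nu_\pm=\mp1$ and $c_\pm=1\mp\tau$, so (\ref{JB}) reduces to (\ref{Jpm}), and $\det(\delta_{ij}+B_{ij}x_j)=R$.

The linear models of \cite{RS} have target $\C^2$, group $\mathrm U(1)^2$ and moduli space $S$. Their K\"ahler classes are again given by (\ref{JB}) and (\ref{toricclass}), with a positive definite matrix $B$ which tends to ours in the strong coupling limit. So the conjecture says that the volume and the total scalar curvature are the intersection numbers computed from our class $[\omega]$.

Write $\cM=\cM_{k_+,k_-}=S\setminus D$. If $k_+k_-=0$ then $\cM=S$ is compact, so we assume $k_\pm\ge1$ until Theorem \ref{Sphere}. The hypersurface $D$ is irreducible, being the image of $\Sigma\times\Sigma^{(k_+-1)}\times\Sigma^{(k_--1)}$. Fix a K\"ahler form $\omega_0$ on $S$, and a smooth metric on $\mathcal O(D)$ whose canonical section $\sigma_D$ satisfies
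$$\lambda:=-\log|\sigma_D|^2\ge1 .$$
Constants $C$ are independent of the point of $\cM$, and $\asymp$ means equality up to such factors. Unlabelled norms are $L^2$ norms on $\Sigma$. Since $\sigma_D$ vanishes on $\Delta_+\cap\Delta_-$, the Nullstellensatz gives
\begin{equation}\label{loj}
|\sigma_+|^2+|\sigma_-|^2\ge e^{-C\lambda}.
\end{equation}

\subsubsection{The deformation complex}

In this subsection $(\A,\Phi)$ denotes the family of vortices, that is, the family of section \ref{toricsec} transformed by $e^{iu}$. By Proposition \ref{cont}, $u$ is bounded on $S\times\Sigma$. Put
$$h:=\log|\sigma_+|^2-\log|\sigma_-|^2+2u,\qquad \kappa=\frac{1-e^h}{1+e^h},\qquad W:=\frac{2e^h}{(1+e^h)^2}.$$
Thus $e^{h/2}$ is the modulus of the stereographic coordinate of $\Phi$, and $\kappa$ is its height. We have $d\kappa=-W\,dh$ and $d\log W=\kappa\,dh$. Outside $\Delta_\pm$,
\begin{equation}\label{taubes}
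\Omega_\A=-i\partial\db h,\qquad \tfrac12\Delta_\Sigma h=\kappa-\tau .
\end{equation}

Let $\cT=\mathcal O(\Delta_++\Delta_-)$ and $\sigma=\sigma_+\sigma_-$. Over $\cM\times\Sigma$ we give $\cT$ the smooth metric with $|\sigma|^2=W$. For a $(1,0)$-vector $v$ on $\cM\times\Sigma$ write $h_v=\partial h(v)$ and $\xi_v:=h_v\sigma$. Then $\xi$ and $\partial\db h$ extend smoothly across $\Delta_\pm$. The Chern connection and its curvature are
\begin{equation}\label{curvT}
\nabla_v\sigma=\kappa\,\xi_v,\qquad \Theta_{v\bar v}=|\xi_v|^2-\kappa\,h_{v\bar v}.
\end{equation}

The generator of the circle action has squared length $2W$ along $\Phi$. Sending $\sqrt2\sigma$ to it identifies $\cT$, with its metric and connection, with $\Phi^*TS^2$. So $\cT$ is a subbundle of $\P\times_K(\R^3\otimes\C)$, and $\nabla$ is the projection of $\A$. Along $\Sigma$ its second fundamental form is bounded by $C|d_A\phi|\le C|\xi_w|$. Here and below, $w$ denotes a unit $(1,0)$-vector on $\Sigma$.

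For $s\in\cM$ consider the elliptic complex on $\Sigma$
$$A^0\xrightarrow{\ d_1\ }A^{0,1}\oplus A^0(\cT_s)\xrightarrow{\ d_2\ }A^{0,1}(\cT_s),$$
$$d_1f=(\db f,f\sigma),\qquad d_2(a,\xi)=\db\xi-a\sigma .$$
For $v\in T_s^{1,0}\cM$ put $a_v:=\db_\Sigma h_v$ and $\rho(v):=(a_v,\xi_v)$. By Proposition \ref{OT} and (\ref{taubes}), the real vector $v+\bar v$ has squared length $2\|a_v\|^2+2\|\xi_v\|^2$. Hence $|v|=\|\rho(v)\|$.

We use the following coordinates near a point of $S$. Choose disjoint closed coordinate discs $U_l=\{|z|\le1\}$ centred at the points of the two divisors. Nearby divisors are given in $U_l$ by monic polynomials $P_l,Q_l$ with roots in $|z|<1/4$, and their coefficients are coordinates on $S$. For $v=(\dot P_l,\dot Q_l)_l$, the function $h_v$ differs on $U_l$ by a smooth function from
$$r_l:=\dot P_l/P_l-\dot Q_l/Q_l .$$

\begin{lm}\label{harm}
The map $\rho$ is an isometry of $T_s^{1,0}\cM$ onto $\ker d_2\cap\ker d_1^*$.
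\end{lm}

\begin{proof}
Clearly $d_2\rho(v)=0$. Differentiating (\ref{taubes}) gives $(\frac12\Delta_\Sigma+W)h_v=0$ outside the divisors, which is $d_1^*\rho(v)=0$.

It remains to bound the dimension. Let $(a,\xi)\in\ker d_2$ and solve $\db f=a$ locally. Then $\xi-f\sigma$ is holomorphic, and its class modulo $\sigma$ does not depend on $f$. If this class vanishes everywhere, then $\xi/\sigma$ is smooth and $(a,\xi)=d_1(\xi/\sigma)$. So $\ker d_2/\mathrm{im}\,d_1$ has dimension at most $\deg\cT_s=N$.
\end{proof}

\subsubsection{The metric near the boundary}

\begin{pr}\label{model}
In the coordinates above,
\begin{equation}\label{modeleq}
|v|^2\asymp\sum_l\int_{U_l}\frac{|\dot P_lQ_l-P_l\dot Q_l|^2}{(|P_l|^2+|Q_l|^2)^2}.
\end{equation}
Moreover $C^{-1}\omega_0\le\omega\le e^{C\lambda}\omega_0$, and the pull-back of $\omega$ to $\Sigma^N$ is at most $C\lambda$ times the product metric.
\end{pr}

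\begin{proof}
Since $u$ is bounded, the right hand side of (\ref{modeleq}) is comparable to $\sum\int_{U_l}W|r_l|^2$, and $W\asymp1$ on the annuli $U_l'=\{1/2\le|z|\le1\}$. Let $f=\sum\chi_lr_l$, where $\chi_l$ is a cut-off function in $U_l$ equal to $1$ on $|z|\le1/2$. Then $f-h_v$ is smooth and $\rho(v)\perp\mathrm{im}\,d_1$. Therefore
$$|v|^2\le\|\db f\|^2+\|f\sigma\|^2\le C\sum_l\int_{U_l}W|r_l|^2,$$
where $\db f$ is computed away from the poles.

For the converse write $h_v=r_l+f_1+f_2$ on $U_l$, where $f_1$ is the Cauchy transform of $a_v|_{U_l}$ and $f_2$ is holomorphic. The norms $\|f_1\|_{L^2(U_l)}$ and $\|h_v\|_{L^2(U_l')}$ are at most $C|v|$. On $U_l'$ the Laurent series of $r_l$ has only negative powers, so $r_l\perp f_2$ there. Hence $\|f_2\|_{L^2(U_l)}\le C\|f_2\|_{L^2(U_l')}\le C|v|$. As $W\le1$ and $\int W|h_v|^2\le|v|^2$, we obtain $\int_{U_l}W|r_l|^2\le C|v|^2$. This proves (\ref{modeleq}).

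The bound $\omega\le e^{C\lambda}\omega_0$ follows from (\ref{modeleq}) and (\ref{loj}). If a single root $z_0$ of $P_l$ moves with unit speed, then $|\dot P_l|=|P_l|/|z-z_0|$. The integrand in (\ref{modeleq}) is then at most $\min(|z-z_0|^{-2},e^{C\lambda})$, whose integral is at most $C\lambda$. The same holds for the roots of $Q_l$. This proves the assertion on $\Sigma^N$.

For the lower bound fix $l$, drop it from the notation, and put $\varphi=P/Q$. The integrand in (\ref{modeleq}) is $|\dot\varphi|^2(1+|\varphi|^2)^{-2}$. Suppose that $m=\deg P\ge1$. By Rouch\'e's theorem there is a fixed $y_0>0$ such that $P-yQ$ has exactly $m$ zeros $z_i(y)$ in $U$ whenever $|y|<y_0$. At regular values they move with velocity $\dot z_i=-\dot\varphi/\varphi'$. The substitution $y=\varphi(z)$ gives
$$\int_{|y|<y_0}\sum_i|\dot z_i(y)|^2\le C|v|^2 .$$
The power sums $p_j=\sum z_i^j$, $1\le j\le m$, are holomorphic in $(s,y)$, and $|\dot p_j|^2\le C\sum|\dot z_i|^2$. The mean value inequality yields $|\dot p_j(0)|\le C|v|$. The $p_j(0)$ are coordinates on the space of monic polynomials $P$, so $|\dot P|\le C|v|$. The same argument applies to $Q$.
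\end{proof}

\begin{co}\label{completion}
The metric completion of $\cM$ is homeomorphic to $S$.
\end{co}

\begin{proof}
The inclusion $(\cM,\omega)\to(S,\omega_0)$ is Lipschitz and has dense image. It suffices to show that its inverse is uniformly continuous.

Close points of $\cM$ have lifts $z,z'$ at a small distance $r$ in one of finitely many coordinate charts of $\Sigma^N$. In the chart, the preimage of $D$ is a union of hyperplanes $\{\ell_i=0\}$, and $\lambda\le C(1+\sum|\log|\ell_i||)$. Choose $z''$ within distance $r$ of $z$ such that all $|\ell_i(z'')|\ge r/C$. A general such point is joined to $z$ and $z'$ by segments which avoid the hyperplanes. On either segment, parametrized by $t\in[0,1]$, we have $|\ell_i|\ge r|t-t_i|/C$ for some $t_i\in[0,1]$. So the mean value of $\lambda$ on the segment is at most $C|\log r|$. By Proposition \ref{model} the broken path has length at most $Cr|\log r|^{1/2}$.
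\end{proof}

\subsubsection{A lower bound for the curvature}

Let $v\in T^{1,0}_s\cM$ be a unit vector and write $(a,\xi)=\rho(v)$.

\begin{lm}\label{sob}
One has $\int_\Sigma|\xi|^2|\zeta|^2\le C\lambda\|\zeta\|^2_{W^{1,2}}$ for all $\zeta\in W^{1,2}(\Sigma)$. Moreover $\|a\xi\|^2\le C\lambda$.
\end{lm}

\begin{proof}
The equation $d_1^*(a,\xi)=0$ gives $\|\db^*a\|\le1$, hence $\|a\|_{W^{1,2}}\le C$. So the second assertion follows from the first, applied to $\zeta=|a|$.

Let $|\cdot|_0$ be a fixed smooth metric on $\cT$ over $S\times\Sigma$. Then $|\cdot|\asymp|\cdot|_0/(|\sigma_+|^2+|\sigma_-|^2)$. With respect to $|\cdot|_0$, the section $\xi$ is bounded in $L^2$, and $\db\xi=a\sigma$ is bounded in $L^4$. Elliptic estimates, which are uniform on the compact manifold $S$, give $\sup|\xi|_0\le C$. By (\ref{loj}), $\sup|\xi|^2\le e^{C\lambda}$.

Take $r=2\lambda$, with conjugate exponent $r'$. Since $\|\xi\|\le1$, we get $\||\xi|^2\|_{L^{r'}}\le e^{C\lambda/r}\le C$. Now apply H\"older's inequality and Trudinger's inequality $\|\zeta\|^2_{L^{2r}}\le Cr\|\zeta\|^2_{W^{1,2}}$.
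\end{proof}

The operator $d_2^*$ is injective because $\sigma\not\equiv0$. So we can define $\alpha,\beta\in A^{0,1}(\cT_s)$ by
\begin{equation}\label{beta}
\alpha(\bar w):=-\langle\xi,\xi_w\rangle\,\xi+2\kappa\,a(\bar w)\,\xi,\qquad d_2d_2^*\beta=\alpha .
\end{equation}
Let $\nabla''$ be the $(0,1)$-part of the covariant derivative on $\Lambda^{0,1}\otimes\cT_s$, and put
$$\cE:=\|\nabla''\beta\|^2+\|\xi\otimes\xi+\xi_w\otimes\beta(\bar w)\|^2 .$$
This does not depend on the local choice of $w$.

\begin{lm}\label{gauss}
The holomorphic sectional curvature satisfies $H(v)\ge\cE-C\|\beta\|^2-C\lambda$.
\end{lm}

\begin{proof}
The middle terms of the complex form a bundle over $\cM$. It has a unitary connection $\nabla$, which is trivial on $A^{0,1}$ and induced by the Chern connection on $A^0(\cT_s)$. For a holomorphic vector field $e$ we have $\nabla_{\bar v}\rho(e)=d_1h_{e\bar v}$, which is orthogonal to $\mathrm{im}\,\rho$. So the projection of $\nabla$ to $\mathrm{im}\,\rho$ is the Chern connection of $\cM$.

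Extend $v$ to a coordinate vector field, and let $\pi^\perp$ be the projection onto the orthogonal complement of $\mathrm{im}\,\rho$. The Gauss--Codazzi formula reads
\begin{equation}\label{GC}
H(v)=\int_\Sigma\Theta_{v\bar v}|\xi|^2+\|\pi^\perp\nabla_{\bar v}\rho(v)\|^2-\|\pi^\perp\nabla_v\rho(v)\|^2 .
\end{equation}
Differentiating (\ref{taubes}) twice gives $d_1^*d_1h_{v\bar v}=-\kappa|\xi|^2$. By (\ref{curvT}) the first term in (\ref{GC}) is thus $\int|\xi|^4+\|d_1h_{v\bar v}\|^2$.

Since $\nabla_{\bar v}$ commutes with $d_1$, the operator $\nabla_v$ commutes with $d_1^*$. Hence $\nabla_v\rho(v)\in\ker d_1^*$. Outside the divisors we compute
$$\nabla_v\rho(v)=\big(\db h_{vv},(h_{vv}+\kappa h_v^2)\sigma\big),\qquad d_2\nabla_v\rho(v)=\db(\kappa h_v^2)\,\sigma=\alpha .$$
By Lemma \ref{harm} and the Hodge decomposition, $\pi^\perp\nabla_v\rho(v)=d_2^*\beta$. As $\|d_2^*\beta\|^2=\langle\alpha,\beta\rangle$, we obtain
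$$H(v)\ge\int_\Sigma|\xi|^4+\|d_2^*\beta\|^2-2\,\mathrm{Re}\langle\alpha,\beta\rangle .$$

Let $K_\Sigma$ be the Gauss curvature. The Bochner--Kodaira formula gives
$$\|d_2^*\beta\|^2\ge\|\db^*\beta\|^2=\|\nabla''\beta\|^2+\int_\Sigma(\Theta_{w\bar w}+K_\Sigma)|\beta|^2,$$
and $\Theta_{w\bar w}=|\xi_w|^2+\kappa(\kappa-\tau)\ge|\xi_w|^2-C$. The terms $|\xi|^4$ and $|\xi_w|^2|\beta|^2$, together with the contribution of the first summand of $\alpha$, form the square which occurs in $\cE$. Thus
$$H(v)\ge\cE-C\|\beta\|^2-4\|a\xi\|\,\|\beta\|,$$
and Lemma \ref{sob} completes the proof.
\end{proof}

\begin{lm}\label{key}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that $\|\beta\|^2\le\varepsilon\cE+C_\varepsilon\lambda$ for all $s\in\cM$ and all unit vectors $v$.
\end{lm}

\begin{proof}
Otherwise there is a sequence $(s_i,v_i)$ for which $t_i:=\|\beta_i\|$ satisfies
\begin{equation}\label{contra}
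t_i^2\ge\varepsilon\cE_i+i\lambda_i .
\end{equation}
We may assume that $s_i\to s_\infty\in S$. Let $Z_\infty\subset\Sigma$ be the finite set of common points of the two limit divisors. The section $\phi_{s_\infty}$ extends holomorphically across $Z_\infty$, so by elliptic regularity we obtain a smooth vortex $(A_\infty,\phi_\infty)$, possibly of lower degrees. Its function $W_\infty$ is positive outside a finite set.

Identify the bundles $\P|_{\{s_i\}\times\Sigma}$ with a fixed one, and let $E$ be the associated bundle with fibre $\R^3\otimes\C$. By Proposition \ref{cont}, $A_i\to A_\infty$ uniformly on $\Sigma$. By elliptic regularity, $(A_i,\phi_i)\to(A_\infty,\phi_\infty)$ smoothly on compact subsets of $\Sigma\setminus Z_\infty$.

\emph{Step 1: compactness.} Regard $b_i:=\beta_i/t_i$ as a section of $\Lambda^{0,1}\otimes E$. Let $\nabla''_\infty$ be the $(0,1)$-part of the covariant derivative defined on this bundle by $A_\infty$. The bound on the second fundamental form of $\cT_{s_i}$ gives the pointwise estimate
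\begin{align*}
|\nabla''_\infty\beta_i|&\le|\nabla''\beta_i|+C|\beta_i|+C|\xi_w|\,|\beta_i|\\
&\le|\nabla''\beta_i|+C|\beta_i|+C|\xi_i\otimes\xi_i+\xi_w\otimes\beta_i(\bar w)|+C|\xi_i|^2 .
\end{align*}
By (\ref{contra}) we can therefore write $\nabla''_\infty b_i=f_i+f_i'$, where $f_i$ is bounded in $L^2$ and $|f_i'|\le C|\xi_i|^2/t_i$. Lemma \ref{sob} and the Cauchy--Schwarz inequality give $\int|\xi_i|^2|\zeta|\le C\lambda_i^{1/2}\|\zeta\|_{W^{1,2}}$. Hence
$$\|f'_i\|_{W^{-1,2}}\le C\lambda_i^{1/2}/t_i\longrightarrow0 .$$
Apply a parametrix of the fixed elliptic operator $\nabla''_\infty$. It shows that $b_i$ is the sum of a sequence bounded in $W^{1,2}$ and a sequence tending to zero in $L^2$. So a subsequence converges in $L^2$ to some $b_\infty\in W^{1,2}$ with $\|b_\infty\|=1$. This limit takes values in the smooth subbundle $\cT_\infty:=\phi_\infty^*TS^2$ of $E$.

\emph{Step 2: the limit vanishes.} Let $\zeta\in A^{0,1}(\cT_\infty)$ have support in $\Sigma\setminus Z_\infty$, and let $\zeta_i$ be its projection to $\cT_{s_i}$. On this support $\xi_w$ is uniformly bounded, so $\alpha_i$ is bounded in $L^1$ there. Since $t_i\to\infty$,
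$$\langle b_i,d_2d_2^*\zeta_i\rangle=\langle\alpha_i,\zeta_i\rangle/t_i\longrightarrow0 .$$
Thus $\langle d_2^*b_\infty,d_2^*\zeta\rangle=0$, where $d_2$ is now the operator of the limit vortex. On a surface, the smooth sections which vanish near a finite set are dense in $W^{1,2}$. Consequently
$$\int_\Sigma W_\infty|b_\infty|^2\le\|d_2^*b_\infty\|^2=0,$$
which contradicts $\|b_\infty\|=1$.
\end{proof}

The scalar curvature of a K\"ahler metric is a positive constant times the average of $H$ over the unit vectors. Lemmas \ref{gauss} and \ref{key} therefore prove:

\begin{pr}\label{lower}
On $\cM$ one has $H\ge-C\lambda$ and $\Scal\ge-C\lambda$.
\end{pr}

\subsubsection{The total scalar curvature}

Put $f:=\log(\omega^N/\omega_0^N)$. Choose a smooth non-increasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The functions $\chi_t:=\chi(\lambda/t)$ have compact support in $\cM$ and increase to $1$ as $t\to\infty$.

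\begin{lm}\label{bdry}
One has $\lim_{t\to\infty}\int_\cM f\,dd^c\chi_t\wedge\omega^{N-1}=0$.
\end{lm}

\begin{proof}
Let $D'\subset D$ be the proper analytic subset on which one of the two divisors has a multiple point. By Proposition \ref{model}, $|f|\le C\lambda$. The map $\Sigma^N\to S$ is \'etale over $D\setminus D'$. So the same proposition shows that $|f|\le C(1+\log\lambda)$ near each point of $D\setminus D'$, with a constant depending on the point.

We have $dd^c\chi_t=t^{-1}\chi'\,dd^c\lambda+t^{-2}\chi''\,d\lambda\wedge d^c\lambda$, supported in $\{t\le\lambda\le2t\}$. The form $dd^c\lambda$ on $\cM$ extends smoothly to $S$. So the first summand contributes at most $C\int_{\cM\cap\{\lambda\ge t\}}\omega_0\wedge\omega^{N-1}$, which tends to zero.

For the second summand choose a smooth convex non-decreasing function $\varrho$ on $\R$ which is constant on $(-\infty,-3]$, satisfies $\varrho''>0$ on $[-2,-1]$, and is the identity on $[-1/2,\infty)$. For a large fixed $C_0$ the forms
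$$T_t:=C_0\omega_0+dd^c\big(t\varrho(-\lambda/t)\big)$$
are smooth, closed and positive on $S$. On $\{t\le\lambda\le2t\}$ they satisfy $t^{-1}d\lambda\wedge d^c\lambda\le CT_t$. So the second summand contributes at most
\begin{equation}\label{rest}
C\int_{\{t\le\lambda\le2t\}}\frac{|f|}{\lambda}\ T_t\wedge\omega^{N-1}.
\end{equation}

By the Poincar\'e--Lelong formula, $T_t$ converges weakly to a current $T$ which is the sum of $4\pi[D]$ and a smooth form. By Theorem \ref{Ext} and (c), the measures $T_t\wedge\omega^{N-1}$ converge weakly to $T\wedge\omega^{N-1}$. This limit puts no mass on $D'$. For the smooth part of $T$ this is (a). By (c), the measure $[D]\wedge\omega^{N-1}$ is the image of the top power of the pull-back of $\omega$ to a desingularization of $D$, and (a) applies there.

Given $\varepsilon>0$, we can therefore choose a compact neighbourhood $U$ of $D'$ which has mass at most $\varepsilon$ for $T_t\wedge\omega^{N-1}$, for all large $t$. On $U$ the ratio $|f|/\lambda$ is at most $C$. On $\{t\le\lambda\le2t\}\setminus U$ it tends to zero uniformly, while the total mass is constant. So the upper limit of (\ref{rest}) is at most $C\varepsilon$.
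\end{proof}

\begin{thm}\label{Sphere}
Assume (\ref{Jpm}). The metric completion of $\cM_{k_+,k_-}$ is homeomorphic to $\Sigma^{(k_+)}\times\Sigma^{(k_-)}$, and its volume is (\ref{volS2}). The scalar curvature is absolutely integrable, with integral (\ref{scalS2}).
\end{thm}

\begin{proof}
The first two assertions are Corollary \ref{completion} and Theorem \ref{Toric}. We claim that $\Scal$ is integrable and that
\begin{equation}\label{total}
\int_\cM\Scal\ \frac{\omega^N}{N!}=4\pi\int_Sc_1(S)\,e^{[\omega]} .
\end{equation}
For $k_+k_-=0$ this is the usual formula on a compact K\"ahler manifold. Otherwise we use
$$\Scal\ \frac{\omega^N}{N!}=2\,\Ric(\omega)\wedge\frac{\omega^{N-1}}{(N-1)!},\qquad \Ric(\omega)=\Ric(\omega_0)-\tfrac12dd^cf .$$
Multiply by $\chi_t$ and integrate by parts. By Lemma \ref{bdry} and Theorem \ref{Ext}, the integral $\int\chi_t\,\Scal\ \omega^N/N!$ tends to the right hand side of (\ref{total}). By (b), $\lambda$ is integrable with respect to $\omega^N$. By Proposition \ref{lower}, $\Scal+C\lambda\ge0$. Monotone convergence, applied to $\chi_t(\Scal+C\lambda)$, now proves the claim.

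By (\ref{c1}) and Remark \ref{limit}, the number $\int_Sc_1(S)e^{[\omega]}$ is obtained by applying
$$\sum_{j=\pm}\Big((k_j+1-g)\frac{\partial}{\partial J_j}-\frac{\partial}{\partial B_{jj}}\Big)$$
to (\ref{voltoric}), with $J$ and $B$ regarded as independent variables. At our value of $B$, the derivatives of the determinant with respect to $B_{++}$ and $B_{--}$ are $x(1+4\pi^2y)$ and $y(1+4\pi^2x)$. This gives (\ref{scalS2}).
\end{proof}

\noindent{\bf Examples.}
\begin{enumerate}
\item For any metric on the sphere, $\Vol(\cM_{k_+,k_-})=J_+^{k_+}J_-^{k_-}/(k_+!\,k_-!)$.
\item For one vortex and one antivortex on any surface,
\begin{align*}
\Vol(\cM_{1,1})&=4\pi^2(1-\tau^2)V^2+16\pi^3gV+16\pi^4g(g-1),\\
\int_{\cM_{1,1}}\Scal\ \frac{\omega^2}{2}&=32\pi^2(1-g)(V+2\pi g).
\end{align*}
For round spheres and flat tori, the first formula gives the volumes computed in \cite{RS} and \cite{Ga}.
\end{enumerate}

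\end{document}
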